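\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm,amscd}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\defi}[1]{{\upshape\sffamily #1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\oo}{\otimes}
\newcommand{\lra}{\longrightarrow}
\newcommand{\dt}{\operatorname{det}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\inv}{\operatorname{inv}}
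\newcommand{\reg}{\operatorname{reg}}
\newcommand{\sh}{\operatorname{sh}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main-thm*}{Main Theorem}
\newtheorem*{splitting*}{Theorem on Splitting}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Parity and cohomology of determinantal thickenings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13D07, 14M12, 13D45}
\keywords{Determinantal thickenings, Ext modules, saturation}

\begin{abstract}
Let $S$ be the coordinate ring of the space of complex $m\times n$ matrices. Raicu computed $\Ext^j_S(S/I,S)$ for all ideals $I$ invariant under $\GL_m\times\GL_n$, along with the kernels, images and cokernels of the maps induced by inclusions of such ideals. We give a short proof of his theorem. A parity property coming from Bott's theorem shows that the filtration of $S/I$ by saturations splits after applying $\Ext$. The splitting is $S$-linear and natural in $I$, so it also strengthens the original result.
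\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix integers $m\geq n\geq 1$ and let $F=\C^m$, $G=\C^n$. The group $\GL=\GL(F)\times\GL(G)$ acts on $S=\Sym(F\oo G)=\C[x_{ij}]$. Write $I_p$ for the ideal of $p\times p$ minors of $(x_{ij})$, with $I_0=S$ and $I_{n+1}=0$. The purpose of this note is to give a simple proof of the following theorem of Raicu \cite{Rai18}.

\begin{main-thm*}
Each $\GL$-invariant ideal $I\subseteq S$ determines a finite set $\M(I)$ of equivariant $S$-modules with the following properties. All isomorphisms below are isomorphisms of graded $\GL$-representations, and $j\geq0$ is arbitrary.
\begin{enumerate}
\item We have $\Ext^j_S(S/I,S)\simeq\bigoplus_{M\in\M(I)}\Ext^j_S(M,S)$. Hence $\reg(S/I)=\max_{M\in\M(I)}\reg(M)$ when $I\neq S$.
\item For invariant ideals $I\supseteq J$, the kernel, image and cokernel of $\Ext^j_S(S/I,S)\to\Ext^j_S(S/J,S)$ are isomorphic to $\bigoplus_M\Ext^j_S(M,S)$, where $M$ runs respectively over
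\[\M(I)\setminus\M(J),\qquad \M(I)\cap\M(J),\qquad \M(J)\setminus\M(I).\]
\item For $1\leq p\leq n$ we have $\M(I:I_p^\infty)=\{M\in\M(I):I_p\not\subseteq\Ann(M)\}$.
\item The sets $\M(I)$ and the representations $\Ext^j_S(M,S)$, $M\in\M(I)$, are given explicitly by Definition~\ref{def:Z} and Theorem~\ref{thm:ExtJ}.
\end{enumerate}
\end{main-thm*}

The introduction of \cite{Rai18} prints the condition in (3) as $\Ann(M)\not\subseteq I_p$. This is a misprint: the precise version \cite[Thm.~3.2]{Rai18} is equivalent to (3) as stated here, and we prove all of it in Theorem~\ref{thm:main}.

The isomorphism in (1) need not be $S$-linear. We deduce it from a coarser decomposition which is $S$-linear, and which to our knowledge is new. Consider the layers
\begin{equation}\label{eq:layers}
D_l(I)=(I:I_{l+1}^\infty)/(I:I_l^\infty),\qquad l=0,\dots,n,
\end{equation}
of the filtration of $S/I$ by saturations.

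\begin{splitting*}
For every invariant ideal $I$ and every $j\geq0$ there is an isomorphism of equivariant graded $S$-modules
\[\Ext^j_S(S/I,S)\simeq\bigoplus_{l=0}^n\Ext^j_S(D_l(I),S),\]
which commutes with the maps induced by inclusions of invariant ideals.
\end{splitting*}

The argument has three steps.
\begin{itemize}
\item The layer $D_l(I)$ is built from modules $J_{z,l}$, one for each of finitely many \emph{$l$-cells} of partitions. An $l$-cell is obtained by fixing all parts after the $l$-th.
\item If an irreducible representation occurs in $\Ext^j_S(J_{z,l},S)$, then it determines the parity of $j+l$. So $\Ext$ is exact on modules built from $l$-cells, and it kills maps between such a module and one built from $(l+1)$-cells.
\item These two facts, applied to the diagram (\ref{eq:diagram}), give the splitting. Naturality then reduces (2) to a single layer, where it follows from exactness.
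\end{itemize}

The closest earlier argument is the original one \cite[Section~3]{Rai18}, on which the analogues for Pfaffians \cite{Per} and for symmetric monomial ideals \cite{Rai21} are modeled. It filters $S/I$ by truncating Young diagrams column by column, and attaches an auxiliary ideal to each pair $(z,l)$. It then chooses a lift of each $\Ext^j_S(J_{z,l},S)$ and follows these lifts through all smaller ideals. The idea of using parity is already there \cite[Lemma~3.8]{Rai18}, in combination with inequalities between highest weights. What we add is that parity alone suffices once $S/I$ is filtered by saturations. The lifts, the weight inequalities and the case analysis of Young diagrams are then unnecessary. Our description of $\M(I)$ by maximal cells is close to a criterion in \cite[Section~2.1]{Rai21}, and is an analogue of the standard pairs of \cite{STV}. The subject is also covered in the book \cite{BCRV}, whose treatment we have not been able to consult.

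The modules $J_{z,l}$ were introduced by Raicu and Weyman, who computed their $\Ext$ modules using towers of flag varieties \cite[Section~3]{RW14}. That computation is quoted in \cite{Rai18}. We reprove it in one step on a product of two Grassmannians. The method is the duality technique of \cite[Thm.~3.1]{RWW}, used as in the skew-symmetric case \cite{RW16,Per}, and we claim no novelty for it. Our proof thus uses no result of \cite{Rai18} or \cite{RW14}. Its inputs are classical: the classification of invariant ideals, the formulas of Cauchy and Littlewood--Richardson, Bott's theorem, and local duality.

\subsection*{Organization} Section~\ref{sec:prelim} introduces cells, computes $\Ext^\bullet_S(J_{z,l},S)$, and derives the parity property. Section~\ref{sec:split} proves the two theorems above. Section~\ref{sec:example} works out an example.

\section{Preliminaries}\label{sec:prelim}

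We abbreviate $E^j(M)=\Ext^j_S(M,S)$. The gradings on all our modules are given by the action of the scalars in $\GL(G)$, so equivariant maps preserve degrees.

\subsection{Invariant ideals and cells}\label{subsec:cells}

Let $\P_n$ be the set of partitions $x=(x_1\geq\dots\geq x_n\geq0)$, ordered componentwise. We set $x_{n+1}=0$, and view $\P_l$ as a subset of $\P_n$ for $l\leq n$. Cauchy's formula \cite[Cor.~2.3.3]{Wey} gives the multiplicity-free decomposition
\[S=\bigoplus_{x\in\P_n}S_x,\qquad S_x=S_xF\oo S_xG.\]
A highest weight vector of $S_x$ is $\dt_x=\prod_{i=1}^n\dt_i^{\,x_i-x_{i+1}}$, where $\dt_i$ is the upper left $i\times i$ minor. By \cite[Thm.~4.1]{DEP}, the ideal generated by $S_x$ is $I_x=\bigoplus_{y\geq x}S_y$.

By a \defi{subquotient} we mean a module $M=I/J$, where $I\supseteq J$ are invariant ideals. Its \defi{shape} $\sh(M)$ is the set of $x$ for which $S_x$ occurs in $M$. Thus $I\mapsto\sh(I)$ is a bijection between invariant ideals and upward closed subsets of $\P_n$, which takes sums to unions and intersections to intersections.

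For $0\leq l\leq n$, an \defi{$l$-cell} is an equivalence class in $\P_n$ for the relation ``$x_i=y_i$ for all $i>l$''. Each $l$-cell has a smallest element $z$, characterized by $z_1=\dots=z_{l+1}$, and it equals
\[C(z,l)=z+\P_l.\]
We only use pairs $(z,l)$ of this form. For $l<n$ every $l$-cell lies in a unique $(l+1)$-cell, and the only $n$-cell is $\P_n$. Define
\[J_{z,l}=I_z\Big/\bigoplus_{x\geq z,\ x\notin C(z,l)}S_x.\]
This is a subquotient of shape $C(z,l)$, so different pairs give non-isomorphic equivariant modules. We say that a subquotient has \defi{level $l$} if its shape is a finite, possibly empty, union of $l$-cells.

\begin{lemma}\label{lem:filtration}
A subquotient $M$ of level $l$ has a finite equivariant filtration whose factors are the modules $J_{z,l}$ with $C(z,l)\subseteq\sh(M)$, each occurring once.
\end{lemma}

\begin{proof}
Let $M=I/J\neq0$, and choose $C(z,l)\subseteq\sh(M)$ with $z$ maximal. If $x\in\sh(M)$ and $x\geq z$, then the smallest element of the $l$-cell of $x$ is also $\geq z$, so it equals $z$. Hence the submodule $(I_z+J)/J\simeq I_z/(I_z\cap J)$ has shape $C(z,l)$, and it is $J_{z,l}$. The quotient $I/(I_z+J)$ has level $l$ and one cell fewer, so we conclude by induction.
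\end{proof}

\subsection{Ext modules of a cell}\label{subsec:ExtJ}

For a set $A=\{a_1>\dots>a_r\}$ of integers, let $[A]$ be the dominant weight $(a_1+1,\dots,a_r+r)$. For finite sets $A,B\subset\ZZ$, let $\inv(A,B)$ be the number of pairs $(a,b)\in A\times B$ with $a<b$.

We use Bott's theorem \cite[Cor.~4.1.9]{Wey} in the following form. Let $0\to\R_V\to V\oo\mathcal O\to\Q_V\to0$ be the tautological sequence on the Grassmannian $\mathbb G(l,V)$ of $l$-dimensional quotients of a vector space $V$. Given dominant weights $\alpha$ and $\beta$ of lengths $l$ and $\dim V-l$, let $A=\{\alpha_i-i\}$ and $B=\{\beta_i-l-i\}$. If $A\cap B\neq\emptyset$, then $S_\alpha\Q_V\oo S_\beta\R_V$ has no cohomology. Otherwise its only cohomology is $S_{[A\cup B]}V$, in degree $\inv(A,B)$.

\begin{theorem}\label{thm:ExtJ}
Given a cell $C(z,l)$, let $B=\{z_i-i:l<i\leq n\}$ and $O=\{-i:n<i\leq m\}$. Then $\Ann(J_{z,l})=I_{l+1}$, and
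\begin{equation}\label{eq:ExtJ}
E^j(J_{z,l})\simeq\bigoplus_A\Bigl(S_{[A\cup B\cup O]}F\oo S_{[A\cup B]}G\oo\dt(F\oo G)\Bigr)^*,
\end{equation}
where $A$ runs over the $l$-element sets of integers smaller than $z_1-l$ which are disjoint from $B\cup O$ and satisfy
\begin{equation}\label{eq:degree}
mn-j=l^2+2\inv(A,B)+\inv(A,O).
\end{equation}
\end{theorem}

\begin{proof}
Let $c=z_1$ and $\beta=(z_{l+1},\dots,z_n)$, padded with zeros when necessary. On the variety $X=\mathbb G(l,F)\times\mathbb G(l,G)$ consider the bundles
\[\eta=\Q_F\boxtimes\Q_G,\qquad \V_\alpha=(S_\alpha\Q_F\oo S_\beta\R_F)\boxtimes(S_\alpha\Q_G\oo S_\beta\R_G),\qquad \V=\V_{(c,\dots,c)},\]
where $\alpha\in\ZZ^l$ is dominant. Cauchy's formula gives
\begin{equation}\label{eq:cauchy}
\V\oo\Sym\eta=\bigoplus_{\alpha_l\geq c}\V_\alpha,\qquad \V\oo\dt\eta^*\oo\Sym\eta^*=\bigoplus_{\alpha_1\leq c-l}\V_\alpha.
\end{equation}
Let $Y=\Spec_X(\Sym\eta)$, and let $\W$ be the pullback of $\V$ to $Y$. The surjection $F\oo G\oo\mathcal O_X\to\eta$ defines a map $\pi:Y\to\Spec S$. Its image is the variety of matrices of rank $\leq l$, whose ideal is $I_{l+1}$, and $\pi^{-1}(0)$ is the zero section $X$.

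\emph{Step 1: the module $W=H^0(Y,\W)$ is $J_{z,l}$.} When $\alpha_l\geq c$, the concatenation $(\alpha,\beta)$ is dominant. By (\ref{eq:cauchy}) and Bott's theorem, $\W$ therefore has no higher cohomology, and $W\simeq\bigoplus_{x\in C(z,l)}S_x$ as a representation. Since $Y$ is integral and $\W$ is locally free, every non-zero element of $W$ has annihilator $I_{l+1}$. So if $w$ is a highest weight vector of $S_z\subseteq W$ and $\mu\in\P_l$, then $\dt_\mu\cdot w$ is non-zero, and it is a highest weight vector of $S_{z+\mu}$. Thus $W$ is generated by $S_z$, as is $J_{z,l}$, and both are quotients of $S\oo S_z$.

For $x=z+\mu\in C(z,l)$, the skew diagram $x/z$ is a translate of the diagram of $\mu$. The Littlewood--Richardson coefficient $c^x_{z,\nu}$ is therefore $1$ for $\nu=\mu$ and $0$ otherwise, and $S_x$ has multiplicity $\sum_\nu(c^x_{z,\nu})^2=1$ in $S\oo S_z$. It follows that the two quotient maps have the same kernel, namely the sum of all isotypic components other than those of the $S_x$ with $x\in C(z,l)$. Hence $W\simeq J_{z,l}$, which also gives the annihilator.

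\emph{Step 2: local cohomology.} Let $\mm=I_1$. Since $\W$ has no higher direct images under $\pi$, we have $H^k_\mm(W)=H^k_X(Y,\W)$. Locally over $X$, the sheaf $\W$ is a free module over a polynomial ring in $l^2$ variables, and these variables cut out the zero section. So the only non-zero local cohomology sheaf of $\W$ along $X$ is
\[\mathcal H^{l^2}_X(\W)=\V\oo\dt\eta^*\oo\Sym\eta^*.\]
By (\ref{eq:cauchy}) we obtain
\[H^k_\mm(J_{z,l})=\bigoplus_{\alpha_1\leq c-l}H^{k-l^2}(X,\V_\alpha).\]
Put $A=\{\alpha_i-i\}$. The condition $\alpha_1\leq c-l$ says that the elements of $A$ are smaller than $c-l$. By Bott's theorem and the K\"unneth formula, $\V_\alpha$ has no cohomology unless $A$ is disjoint from $B\cup O$. In that case the first Grassmannian contributes $S_{[A\cup B\cup O]}F$ in degree $\inv(A,B)+\inv(A,O)$, and the second contributes $S_{[A\cup B]}G$ in degree $\inv(A,B)$. Finally, graded local duality \cite[Thm.~3.6.19]{BH} identifies $E^{mn-k}(M)$ with the graded dual of $H^k_\mm(M)\oo\dt(F\oo G)$, for any finitely generated equivariant $M$. This gives (\ref{eq:ExtJ}).
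\end{proof}

\begin{remark}
To recover the notation of \cite[Thm.~2.5]{Rai18}, let $\lambda_i=-m-[A\cup B]_{n+1-i}$. Let $s$ count the elements of $A$ below $-m$, and let $t_i$ count those below the $i$-th smallest element of $B$.
\end{remark}

\subsection{Parity}\label{subsec:parity}

The proof of the splitting uses (\ref{eq:ExtJ}) only through the following consequence.

\begin{corollary}\label{cor:parity}
Let $M$ be a subquotient of level $l$, and let $j\geq0$.
\begin{enumerate}
\item[(a)] If $0\to M'\to M\to M''\to0$ is an equivariant exact sequence of subquotients of level $l$, then $0\to E^j(M'')\to E^j(M)\to E^j(M')\to0$ is exact.
\item[(b)] If $M'$ has level $l+1$, then every equivariant homomorphism $M'\to M$ induces the zero map $E^j(M)\to E^j(M')$.
\item[(c)] As a representation, $E^j(M)\simeq\bigoplus_{C(z,l)\subseteq\sh(M)}E^j(J_{z,l})$.
\end{enumerate}
\end{corollary}

\begin{proof}
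Every irreducible representation of $\GL$ has the form $V=(S_\gamma F\oo S_{[T]}G\oo\dt(F\oo G))^*$ for a unique weight $\gamma$ and a unique $n$-element set $T\subset\ZZ$. Let $\epsilon(V)=mn+\inv(T,O)$. We claim that
\begin{equation}\label{eq:parity}
V\text{ occurs in }E^j(M)\quad\Longrightarrow\quad j+l\equiv\epsilon(V)\pmod 2.
\end{equation}
By Lemma~\ref{lem:filtration} and the long exact sequence for $\Ext$, we may assume that $M=J_{z,l}$. Then $T=A\cup B$ in the notation of Theorem~\ref{thm:ExtJ}. The elements of $B$ are at least $-n$, so $\inv(T,O)=\inv(A,O)$, and (\ref{eq:parity}) is (\ref{eq:degree}) modulo $2$.

By (\ref{eq:parity}), the source and target of each connecting map $E^j(M')\to E^{j+1}(M'')$ in (a) have no irreducible constituent in common. The same holds for the map in (b). These maps are equivariant, so they vanish. Part (c) follows from (a), Lemma~\ref{lem:filtration}, and complete reducibility.
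\end{proof}

\section{Splitting the Ext modules of equivariant thickenings}\label{sec:split}

\begin{definition}\label{def:Z}
For an invariant ideal $I$, let $\Z(I)$ be the set of pairs $(z,l)$ such that $C(z,l)$ is maximal under inclusion among the cells disjoint from $\sh(I)$. Let $\M(I)=\{J_{z,l}:(z,l)\in\Z(I)\}$.
\end{definition}

The precise form of the Main Theorem is as follows.

\begin{theorem}\label{thm:main}
Let $I$ be an invariant ideal and let $j\geq0$.
\begin{enumerate}
\item The set $\Z(I)$ is finite, and $S/I$ has an equivariant filtration whose factors are the modules in $\M(I)$, each occurring once. As graded representations,
\[E^j(S/I)\simeq\bigoplus_{(z,l)\in\Z(I)}E^j(J_{z,l}).\]
If $I\neq S$, then $\reg(S/I)=\max_{(z,l)\in\Z(I)}\reg(J_{z,l})$.
\item If $J\subseteq I$ is an invariant ideal, then the kernel, image and cokernel of $E^j(S/I)\to E^j(S/J)$ are the analogous sums over $\Z(I)\setminus\Z(J)$, $\Z(I)\cap\Z(J)$ and $\Z(J)\setminus\Z(I)$, respectively.
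\item For $1\leq p\leq n$ we have $\Z(I:I_p^\infty)=\{(z,l)\in\Z(I):l\geq p\}$, and the map $E^j(S/(I:I_p^\infty))\to E^j(S/I)$ is a split injection of $S$-modules.
\end{enumerate}
\end{theorem}

Since $\Ann(J_{z,l})=I_{l+1}$, the condition $l\geq p$ is equivalent to $I_p\not\subseteq\Ann(J_{z,l})$.

\begin{remark}\label{rem:compare}
For $0\neq I=\sum_{y\in\X}I_y$, our $\Z(I)$ is the set $\Z(\X)$ of \cite[Def.~3.1]{Rai18}. To see this, put $c=z_1$, and let $(*_k)$ be the statement that some $y\in\X$ has $\min(y_i,c)\leq z_i$ for all $i$ and has at most $k$ parts larger than $c$. The definition in \cite{Rai18} asks that $(*_{l+1})$ hold and $(*_l)$ fail. This forces $l<n$ and $z_1=\dots=z_{l+1}$, because a witness for $(*_{l+1})$ must then have $y_{l+1}>c$. For such $z$ and $k\leq l+1$, the statement $(*_k)$ says that some $y\in\X$ has $y_i\leq z_i$ for all $i>k$. In other words, the $k$-cell of $z$ meets $\sh(I)$. So the two definitions agree. Ours also covers $I=0$, where $\M(I)=\{S\}$.
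\end{remark}

We first describe the layers (\ref{eq:layers}). Write $I=\sum_{y\in\X}I_y$ with $\X$ finite. For $0\leq l\leq n$, the union of the $l$-cells meeting $\sh(I)$ is
\begin{equation}\label{eq:closure}
\{x\in\P_n:\text{some }y\in\X\text{ has }y_i\leq x_i\text{ for all }i>l\}.
\end{equation}
This set is upward closed, so it is the shape of an invariant ideal $I^{[l]}$. Setting $I^{[n+1]}=S$, we get a chain $I=I^{[0]}\subseteq\dots\subseteq I^{[n+1]}=S$. Next, choose $N\geq1$ with $y_1\leq N$ for all $y\in\X$, and consider the ideals
\[K_l=\bigoplus_{x_{l+1}\geq N}S_x,\qquad K_0\supseteq K_1\supseteq\dots\supseteq K_n=0.\]
Each $S/K_l$ has level $l$. Moreover,
\begin{equation}\label{eq:cut}
I^{[l+1]}\cap K_l\subseteq I.
\end{equation}
Indeed, if $y\in\X$ has $y_i\leq x_i$ for $i>l+1$, and $x_{l+1}\geq N$, then also $y_i\leq N\leq x_i$ for $i\leq l+1$.

\begin{lemma}\label{lem:layers}
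We have $I^{[p]}=I:I_p^\infty$ for $0\leq p\leq n+1$. The module $D_l(I)=I^{[l+1]}/I^{[l]}$ has level $l$, and its $l$-cells are the $C(z,l)$ with $(z,l)\in\Z(I)$.
\end{lemma}

\begin{proof}
The shape of $I^{[l+1]}/I^{[l]}$ is the union of the $l$-cells which miss $\sh(I)$ but lie in no $(l+1)$-cell missing $\sh(I)$. These are the $C(z,l)$ with $(z,l)\in\Z(I)$. By (\ref{eq:cut}) they satisfy $z_1=z_{l+1}<N$, so there are finitely many.

The first assertion is clear for $p=0$ and $p=n+1$, so let $1\leq p\leq n$. By Lemma~\ref{lem:filtration}, $I^{[p]}/I$ has a finite filtration with factors $J_{z,l}$, $l<p$. Each is annihilated by $I_{l+1}\supseteq I_p$, so $I^{[p]}\subseteq I:I_p^\infty$. Conversely, if the invariant ideal $I:I_p^\infty$ contains $S_x$, then $\dt_x\cdot\dt_p^d\in I$ for some $d$. This element is $\dt_y$ for a partition $y$ in the $p$-cell of $x$, so $S_x\subseteq I^{[p]}$.
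\end{proof}

\begin{proof}[Proof of the Theorem on Splitting]
Fix $0\leq l\leq n$ and consider the commutative diagram
\begin{equation}\label{eq:diagram}
\begin{CD}
0 @>>> D_l(I) @>>> S/I^{[l]} @>>> S/I^{[l+1]} @>>> 0\\
@. @| @VV{f}V @VV{g}V\\
0 @>>> D_l(I) @>>> S/(I^{[l]}+K_l) @>>> S/(I^{[l+1]}+K_l) @>>> 0.
\end{CD}
\end{equation}
The bottom row is exact by (\ref{eq:cut}), and its terms have level $l$. By Corollary~\ref{cor:parity}(a),
\begin{equation}\label{eq:coker}
E^j(D_l(I))=\coker\Bigl(E^j\bigl(S/(I^{[l+1]}+K_l)\bigr)\lra E^j\bigl(S/(I^{[l]}+K_l)\bigr)\Bigr).
\end{equation}
If $l<n$, then $g$ factors through $S/(I^{[l+1]}+K_{l+1})$, which has level $l+1$. Hence $E^j(g)=0$ by Corollary~\ref{cor:parity}(b). This also holds for $l=n$, since $g$ is then zero.

It follows that $E^j(f)$ factors through the cokernel (\ref{eq:coker}). We obtain an equivariant $S$-linear map
\[\sigma_l:E^j(D_l(I))\lra E^j(S/I^{[l]}).\]
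By the left square of (\ref{eq:diagram}), it is a section of the restriction map $E^j(S/I^{[l]})\to E^j(D_l(I))$. As this holds for every $j$, the long exact sequence of the top row breaks into split short exact sequences, and
\[E^j(S/I^{[l]})\simeq E^j(S/I^{[l+1]})\oplus E^j(D_l(I)).\]
Combining these for $l=0,\dots,n$ gives the required isomorphism.

Increasing $N$ gives a diagram which maps to (\ref{eq:diagram}) by the identity on the top row, so $\sigma_l$ does not depend on $N$. If $J\subseteq I$, we may therefore use the same $N$ for both ideals. Then the diagram for $J$ maps to the diagram for $I$, so the sections $\sigma_l$ commute with the induced maps on $\Ext$. This proves naturality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) Finiteness and the filtration come from Lemmas~\ref{lem:layers} and~\ref{lem:filtration}. The isomorphism follows from the Theorem on Splitting and Corollary~\ref{cor:parity}(c). The regularity statement follows because $\reg(M)=\max\{-r-j:E^j(M)_r\neq0\}$, by local duality.

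(2) By naturality, the map $E^j(S/I)\to E^j(S/J)$ is the direct sum of the maps $E^j(\phi_l)$, where $\phi_l:D_l(J)\to D_l(I)$ is induced by inclusion. We have
\[\ker\phi_l=\frac{J^{[l+1]}\cap I^{[l]}}{J^{[l]}},\qquad \im\phi_l=\frac{J^{[l+1]}+I^{[l]}}{I^{[l]}},\qquad \coker\phi_l=\frac{I^{[l+1]}}{J^{[l+1]}+I^{[l]}}.\]
The shapes of these subquotients are, in order,
\[\sh D_l(J)\setminus\sh D_l(I),\qquad \sh D_l(J)\cap\sh D_l(I),\qquad \sh D_l(I)\setminus\sh D_l(J).\]
In particular all three have level $l$, and Corollary~\ref{cor:parity}(a) gives exact sequences
\begin{gather*}
0\lra E^j(\coker\phi_l)\lra E^j(D_l(I))\lra E^j(\im\phi_l)\lra0,\\
0\lra E^j(\im\phi_l)\lra E^j(D_l(J))\lra E^j(\ker\phi_l)\lra0.
\end{gather*}
So $E^j(\phi_l)$ has kernel $E^j(\coker\phi_l)$, image $E^j(\im\phi_l)$, and cokernel $E^j(\ker\phi_l)$. Now apply Corollary~\ref{cor:parity}(c) and Lemma~\ref{lem:layers}, and sum over $l$.

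(3) We have $(I^{[p]})^{[l]}=I^{[\max(p,l)]}$. Thus $D_l(I^{[p]})$ is zero for $l<p$ and equals $D_l(I)$ for $l\geq p$. Both assertions follow from Lemma~\ref{lem:layers} and the Theorem on Splitting.
\end{proof}

\section{An example}\label{sec:example}

Let $m=5$ and $n=4$, and let $I$ be generated by the $S_y$ with $y=(3,3,3,0)$, $(3,3,2,1)$, $(3,2,2,2)$. By \cite{DEP} this is the ideal $I_3^3$. The maximal cells, which can also be found in \cite[Section~4]{Rai17}, are read off from (\ref{eq:closure}). For instance, every $3$-cell meets $\sh(I)$, and a $2$-cell misses $\sh(I)$ exactly when $(x_3,x_4)$ lies above neither $(3,0)$ nor $(2,1)$. With $O=\{-5\}$, Theorem~\ref{thm:ExtJ} gives the following table.
\[
\begin{array}{c|c|c|c}
l & z & B & j\text{ with }E^j(J_{z,l})\neq0\\ \hline
2 & (0,0,0,0) & \{-3,-4\} & 6\\
2 & (1,1,1,0) & \{-2,-4\} & 6,\ 9\\
2 & (1,1,1,1) & \{-2,-3\} & 6,\ 7\\
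2 & (2,2,2,0) & \{-1,-4\} & 6,\ 9,\ 12\\
1 & (2,2,2,1) & \{0,-1,-3\} & 12,\ 13,\ 15\\
0 & (2,2,2,2) & \{1,0,-1,-2\} & 20
\end{array}
\]
Two levels contribute to $j=12$. In level $2$ only the set $A=\{-2,-3\}$ for $z=(2,2,2,0)$ occurs, and it gives the one-dimensional representation $\dt(F\oo G)^*$ in degree $-20$. The Theorem on Splitting therefore yields an isomorphism of graded $S$-modules
\[\Ext^{12}_S(S/I_3^3,S)\simeq(S/\mm)(20)\oplus\Ext^{12}_S(J_{(2,2,2,1),1},S).\]
The first summand is the image of $\Ext^{12}_S(S/I_3^{(3)},S)$, where $I_3^{(3)}=I:I_2^\infty$ is the symbolic cube.

\end{document}
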